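\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jv}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sedimentation of large solutions to the Vlasov-Navier-Stokes system\\ with gravity in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

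\begin{abstract}
We study weak solutions to the three-dimensional Vlasov-Navier-Stokes system with gravity above an absorbing wall, whose decay was known for small and regular data. For arbitrary data of finite total energy, we prove that the suspended mass is integrable in time and that the fluid comes to rest. If the initial velocity is integrable, its $L^2$ norm decays like $t^{-3/4}$ in time average. We then obtain optimal pointwise-in-time rates for the density in every $L^p$, and the rate $t^{-5/4}$ for the fluid, in three situations: the cloud is dilute, or gravity is strong, or the density is known to grow at a moderate polynomial rate. The initial fluid velocity may be large and rough in all three.
\end{abstract}

\tableofcontents

\section{Introduction}

Sprays and suspensions are commonly modelled by coupling a kinetic equation for the particles with a fluid equation for the surrounding medium. We consider heavy particles settling in a viscous fluid which fills $\R^3_+:=\R^2\times(0,\infty)$. The distribution function $f(t,x,v)\ge0$ and the fluid velocity $u(t,x)$ solve the Vlasov-Navier-Stokes (VNS) system
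\begin{gather}
\partial_tf+v\cdot\nabla_xf+\dv_v[f(u-v+G)]=0,\label{eq:V}\\
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=F:=\int_{\R^3}f(v-u)\dd v,\qquad \dv u=0.\label{eq:NS}
\end{gather}
Here $G=(0,0,-g)$, with $g>0$, and $F$ is the Brinkman force. The fluid sticks to the wall and the particles are absorbed by it:
\begin{equation}\label{eq:BC}
u=0\ \text{ on }\{x_3=0\},\qquad f=0\ \text{ on }\{x_3=0,\ v_3>0\}.
\end{equation}
One expects every cloud to reach the floor and the fluid to come to rest. We ask to what extent this holds for large data.

\medskip
\textbf{The Cauchy problem.} Global weak solutions were built on the torus in \cite{BDGM}, with absorbing walls in \cite{BGM}, and for \eqref{eq:V}--\eqref{eq:BC} in \cite{E1}. They are not known to be regular, and the friction allows $\|f(t)\|_{L^\infty}$ to grow like $e^{3t}$.

\medskip
\textbf{Large time behavior without gravity.} Choi and Kwon \cite{CK} proved alignment of velocities under an a priori bound on the density. This bound was established for small data by Han-Kwan, Moussa and Moyano \cite{HKMM} on the torus, then in \cite{HK,Da} on $\R^3$ and in \cite{EHKM} on bounded domains. On the two-dimensional torus, Danchin and Shou \cite{DS} obtained algebraic decay for all data, and exponential decay for a large fluid velocity and a small distribution function.

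\medskip
\textbf{The half-space with gravity.} The closest work is that of Ertzbischoff \cite{E1}, who used the exit condition of \cite{GHKM} to prove
\begin{equation}\label{eq:old}
\|u(t)\|_{L^2}\lesssim(1+t)^{-3/4},\qquad \Big\|\int f(t)\dd v\Big\|_{L^\infty}\lesssim(1+t)^{-k},
\end{equation}
where $k$ depends on the decay of $f_0$. There $u_0$ is small in $H^1\cap L^1$ and lies in several interpolation spaces of the Stokes operator. Moreover $f_0$ is small in weighted supremum norms, and carries weights of order at least $7$ in $v$ and $4$ in $x_3$. The sequel \cite{E2}, on a hydrodynamic limit, adds the potential energy to the energy inequality. It also concerns small regular data.

\medskip
\textbf{Main contribution of this paper.} We first prove decay of the mass and of the fluid velocity for all weak solutions, with no smallness condition. We then prove sharp versions of \eqref{eq:old}, with no condition on the size or the smoothness of $u_0$, under any one of three assumptions on the particles.

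\medskip
We write $\|\cdot\|_p$ for the $L^p$ norm on $\R^3_+$ or on $\R^3_+\times\R^3$, and we set $z=(x,v)$ and
\[
\jv v:=1+|v|,\qquad \omega(z):=1+x_3+|v|,\qquad N_q(f_0):=\|\jv v^qf_0\|_\infty .
\]
The moments, the density, the mass and the dissipation are
\[
m_\ell f:=\int|v|^\ell f\dd v,\qquad \rho_f:=m_0f,\qquad \M(t):=\|\rho_f(t)\|_1,\qquad
\D(t):=\|\nabla u\|_2^2+\int|v-u|^2f\dd z .
\]
The spaces $L^p_{\dv}$ and $H^1_{0,\dv}$ are the closures of the smooth, compactly supported, solenoidal fields.

\begin{defi}[Initial condition]
A pair $(u_0,f_0)$ is \emph{admissible} if $u_0\in L^2_{\dv}$, $0\le f_0\in L^1\cap L^\infty$ and
\[
\E_0:=\frac12\|u_0\|_2^2+\int\Big(\frac{|v|^2}2+gx_3\Big)f_0\dd z<\infty .
\]
The mass $\M_0:=\|f_0\|_1$ is arbitrary.
\end{defi}

\begin{defi}[Weak solutions]\label{def:weak}
A \emph{weak solution} is a pair $(u,f)$ with $f\ge0$,
\[
u\in C_w(\R^+;L^2_{\dv})\cap L^2_\loc(\R^+;H^1_{0,\dv}),\qquad f\in L^\infty_\loc(\R^+;L^1\cap L^\infty),\qquad |v|^2f\in L^\infty_\loc(\R^+;L^1),
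\]
which satisfies \eqref{eq:V}--\eqref{eq:NS} and the initial conditions in the weak sense. The test functions for \eqref{eq:V} are smooth up to the wall, compactly supported, and vanish on $\Gamma:=\{x_3=0,\ v_3\le0\}$. We also require, for $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{equation}\label{eq:SEI}
\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\le\|u(s)\|_2^2+2\int_s^t\!\!\int F\cdot u .
\end{equation}
\end{defi}

This class contains the weak solutions of \cite{E1}, whose existence is shown in \cite[Appendix A.2]{E1}. No local energy inequality is assumed.

\section{Main results}

Our first result holds for all data and all $g>0$.

\begin{thm}\label{thm1}
Every weak solution with admissible data satisfies
\begin{equation}\label{eq:mean}
\int_0^\infty\|\rho_f(t)\|_1\dd t\le\frac{\E_0}{g^2}+\frac{6\sqrt{\M_0\E_0}}g .
\end{equation}
Moreover $\|\rho_f(t)\|_1=o(t^{-1})$ and $\|u(t)\|_2\to0$ as $t\to\infty$. If $u_0\in L^1$, then $\|u(t)\|_2=o(t^{-1/2})$, and for all $t,a>0$,
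\begin{equation}\label{eq:avg}
\frac1t\int_0^t\|u(s)\|_2\dd s\le\frac{C}{t^{3/4}},\qquad
\big|\{s>0:\|u(s)\|_2>a\}\big|\le\frac C{a^{4/3}},
\end{equation}
where $C$ depends only on $\E_0$, $\M_0$, $g$ and $\|u_0\|_1$.
\end{thm}

The last inequality says that the first estimate in \eqref{eq:old} holds for the decreasing rearrangement of $t\mapsto\|u(t)\|_2$, whatever the size of the data.

To state the second result, we introduce the height at time $t$ of a particle falling through a fluid at rest:
\[
h_t(z):=x_3+(1-e^{-t})v_3-g(t-1+e^{-t}).
\]
Let $A=-\mathbb P\Delta$ be the Stokes operator and $S(t):=e^{-tA}\mathbb P$. For $i=1,2$, define $\Theta_i(t)\in L^2_{\dv}$ by
\[
\int\Theta_i(t)\cdot\phi=\partial_3(S(t)\phi)_i(0)\qquad(\phi\in L^2).
\]
By scaling, $\Theta_i(t,x)=t^{-2}\Theta_i(1,x/\sqrt t)$. These are the self-similar profiles found by Fujigaki and Miyakawa \cite{FM} for the Navier-Stokes equations in a half-space.

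\begin{thm}\label{thm2}
Let $(u,f)$ be a weak solution with admissible data such that $N_5(f_0)<\infty$. Assume one of the following.
\begin{itemize}
\item[\rm(A)] \emph{Dilute cloud.} For some $r\in(3,4)$, $k>1/2$ and $R\ge1$,
\[
\E_0+\M_0+1/g\le R,\qquad(1+g)\,\|\jv v^4\omega^kf_0\|_r\le\eps ,
\]
where $\eps>0$ is a constant depending only on $(r,k,R)$.
\item[\rm(B)] \emph{Strong gravity.} $\omega^6f_0\in L^1\cap L^\infty$ and $g\ge g_0$, where $g_0$ depends only on $(u_0,f_0)$.
\item[\rm(C)] \emph{Moderate growth.} $\|\rho_f(t)\|_\infty=O(t^\gamma)$ as $t\to\infty$ and $\omega^mf_0\in L^1$, for some $\gamma\in[0,2]$ and $m>\frac32+2\gamma$.
\end{itemize}
Then the following holds, with constants that may depend on the solution and on the exponents, but not on $t$.
\begin{itemize}
\item[\rm(i)] For some $T>0$, $u\in L^\infty(T,\infty;H^1\cap L^\infty)$ and $\nabla u\in L^2(T,\infty;L^\infty)$.
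\item[\rm(ii)] There is $\Lambda>0$ such that, with $\mathcal O_t^\pm:=\{h_t\ge\mp\Lambda(1+t)^{1/4}\}$,
\begin{equation}\label{eq:law}
\int_{\mathcal O_t^-}f_0\dd z\le\|\rho_f(t)\|_1\le\int_{\mathcal O_t^+}f_0\dd z .
\end{equation}
For all $p\in[1,\infty]$, $\sigma>3-3/p$ and $\ell,\kappa\ge0$,
\begin{equation}\label{eq:mom}
\|m_\ell f(t)\|_p\le C\|\jv v^{\ell+\sigma}f_0\|_{L^p(\mathcal O_t^+)}\le\frac{C'}{(1+t)^\kappa}\|\jv v^{\ell+\sigma}\omega^\kappa f_0\|_p .
\end{equation}
\item[\rm(iii)] If $\beta\in[1,2]$, $(1+x_3)^{\beta-1}u_0\in L^1$ and $x_3^\beta f_0\in L^1$, then
\begin{equation}\label{eq:rate}
\|u(t)\|_2\le C(1+t)^{-\frac14-\frac\beta2}.
\end{equation}
If $\beta=2$, then $\|u(t)-b_1\Theta_1(t)-b_2\Theta_2(t)\|_2=o(t^{-5/4})$, where
\[
b_i:=\int x_3\,u_{0,i}\dd x+\int_0^\infty\!\!\int(u_3u_i+x_3F_i)\dd x\dd t .
\]
\end{itemize}
\end{thm}

\begin{rem}[Comparison with \cite{E1}]
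For $r\ge3$ we have $\|\jv v^4\omega^{m/r}f_0\|_r^r\le N_6(f_0)^{r-1}\|\omega^mf_0\|_1$. So if $m>3/2$, condition (A) holds when one of $N_6(f_0)$ and $\|\omega^mf_0\|_1$ is small, while the other one, the energy and the mass are bounded. Up to the value of the smallness constant, this covers the data of \cite{E1}, where $m\ge4$ and $u_0$ is also small and regular. The rate $t^{-3/4}$ is the case $\beta=1$ of \eqref{eq:rate}. The norms in \eqref{eq:mom} differ from those of \cite{E1}: we use weighted $L^p_{x,v}$ norms instead of mixed ones, because the flow may be irregular before time $T$.
\end{rem}

\begin{rem}[Optimality]\label{rem:opt}
By \eqref{eq:law}, the mass decays as in a fluid at rest, up to a vertical shift $O(t^{1/4})$. In Section \ref{sec:opt} we show that the following cannot be improved: the rate $o(t^{-1})$ in Theorem \ref{thm1}, the exponent $\kappa>5/2$ in \eqref{eq:mom} for $\|\rho_f\|_\infty$, and the rate $t^{-5/4}$.
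\end{rem}

\begin{rem}[What is left open]
We do not prove (i)--(iii) for arbitrary data and arbitrary $g$. Case (C) identifies the only possible obstruction. If $N_5(f_0)<\infty$ and $\omega^6f_0\in L^1$, then every weak solution either satisfies (i)--(iii), or has $\limsup_{t\to\infty}t^{-2}\|\rho_f(t)\|_\infty=\infty$. We do not know whether the second case occurs.
\end{rem}

\textbf{Main strategy.} In \cite{E1}, absorption follows from the smallness of $u$ in $L^1_tL^\infty_x$. We derive it instead from the dissipation. A particle which stays aloft must be carried by the drag, and so dissipates energy at a mean rate at least $g^2$. This gives \eqref{eq:mean}, hence $F\in L^1_tL^1_x$, and then the decay of the fluid.

For Theorem \ref{thm2} we show that the single condition $\rho_f\in L^2(\R^+;L^r)$, with $r>3$, implies (i)--(iii). There are two ingredients. First, convection displaces the particles by a bounded amount, even through singular times. This is a version of the $L^1_tL^\infty_x$ bound of Tartar and Foias--Guillop\'e--Temam \cite{FGT}, proved with a time-integrated semigroup estimate in the spirit of \cite{Ya}. Second, the density is controlled as soon as $\nabla u$ is small in $L^2_tL^\infty_x$, whereas \cite{HKMM,HK,E1} use $L^1_tL^\infty_x$. The reason is that an incompressible flow compresses inertial particles only at second order, an observation going back to Maxey \cite{Ma}. We apply it to each initial velocity separately, in line with the multiphasic viewpoint of \cite{BEHK}. In case (A), the smallness of $f_0$ compensates for the exponential growth before the fluid becomes regular, as in \cite{DS}.

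\medskip
\textbf{Outline of the paper.} Section \ref{sec:prel} gathers estimates valid for all weak solutions, and Section \ref{sec:large} proves Theorem \ref{thm1}. Section \ref{sec:prep} prepares the bootstrap, and Section \ref{sec:boot} proves Theorem \ref{thm2}. The Appendix justifies the use of characteristics.

\section{Preliminaries}\label{sec:prel}

From now on, $(u,f)$ is a weak solution with admissible data. We extend $u$ by zero to $\{x_3\le0\}$.

\subsection{Characteristic curves and total energy}

The following statement is proved in the Appendix. We write $\Phi_\#$ for the push-forward by a map $\Phi$.

\begin{propo}\label{prop:lag}
For almost every $z\in\R^3_+\times\R^3$ there is a locally absolutely continuous curve $Z(t)=(X(t),V(t))$, measurable in $z$, such that
\[
\dot X=V,\qquad\dot V=u(t,X)+G-V,\qquad Z(0)=z,
\]
and $Z(t)_\#\dd z\le e^{3t}\dd z$. If $\tau(z):=\inf\{t:X_3(t)<0\}$, then $X_3(t)<0$ for all $t>\tau$, and
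\[
f(t)=Z(t)_\#(f_0\one_{\tau>t}).
\]
\end{propo}

In particular $\M(t)=\int_{\tau>t}f_0$ is nonincreasing. With $G_t:=(1-e^{-t})G$, we have
\begin{equation}\label{eq:char}
\begin{aligned}
V(t)&=e^{-t}v+G_t+\int_0^te^{s-t}u(s,X(s))\dd s,\\
X(t)&=x+(1-e^{-t})v+(t-1+e^{-t})G+\int_0^t(1-e^{s-t})u(s,X(s))\dd s .
\end{aligned}
\end{equation}
We set
\[
L(t):=\int_0^t\|u(s)\|_\infty\dd s,\qquad\lambda(t):=\int_0^te^{s-t}\|u(s)\|_\infty\dd s,\qquad U(t,z):=\int_0^{t\wedge\tau}|u(s,X(s))|\dd s .
\]
These quantities satisfy $\lambda,U\le L$, and
\begin{equation}\label{eq:shift}
|V(t)-G_t|\le e^{-t}|v|+\lambda(t),\qquad\{h_t>L(t)\}\subset\{\tau>t\}\subset\{h_t\ge-L(t)\}.
\end{equation}

For $\phi=\phi(z)\ge0$, let $\rho[\phi](t):=X(t)_\#(\phi\one_{\tau>t})$. Thus $m_\ell f(t)=\rho[|V(t)|^\ell f_0](t)$. Since $Z(t)_\#$ has norm at most $e^{3t}$ on $L^p$, H\"older's inequality in $v$ gives
\begin{equation}\label{eq:rough}
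\|\rho[\phi](t)\|_p\le Ce^{3t}\big\|\jv{V(t)-G_t}^\sigma\phi\one_{\tau>t}\big\|_p\qquad(1\le p\le\infty,\ \sigma>3-3/p).
\end{equation}
We also recall the standard interpolation inequality, for $\varphi\ge0$, $c\in\R^3$ and $1<p<\infty$:
\begin{equation}\label{eq:interp}
\Big\|\int\varphi\dd v\Big\|_p^p\le C\|\varphi\|_\infty^{p-1}\int|v-c|^{3p-3}\varphi\dd z .
\end{equation}
It gives $\rho_f\in L^\infty_\loc L^{5/3}$. Since $u\in L^2_\loc L^5$, we get $\D\in L^1_\loc$. By the Cauchy-Schwarz inequality in $v$,
\begin{equation}\label{eq:force}
\|F\|_{2p/(p+1)}\le\|\rho_f\|_p^{1/2}\D^{1/2}\qquad(1\le p\le\infty).
\end{equation}

The next lemma is the total energy inequality of \cite{E2}, except that we keep the energy of the absorbed particles.

\begin{lem}\label{lem:energy}
For all $t\ge0$,
\[
\frac12\|u(t)\|_2^2+\int\Big(\frac12|V(t\wedge\tau)|^2+gX_3(t\wedge\tau)\Big)f_0\dd z+\int_0^t\D\le\E_0 .
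\]
\end{lem}
\begin{proof}
Along a characteristic, $\frac{\mathrm d}{\mathrm dt}(\frac12|V|^2+gX_3)=(u-V)\cdot V$. Integrate over $(0,t\wedge\tau)$ and against $f_0$, which is allowed since $\D$ and $\|m_2f\|_1$ are locally integrable. Then add half of \eqref{eq:SEI} with $s=0$, and use $(u-v)\cdot v+(v-u)\cdot u=-|v-u|^2$.
\end{proof}

All three terms on the left are nonnegative, since $X_3(t\wedge\tau)\ge0$.

\subsection{The Stokes semigroup and an $L^1_tL^\infty_x$ estimate}

We use the following known facts \cite{Uk,BM}. For $1<p<\infty$, $e^{-tA}$ is a bounded analytic semigroup on $L^p_{\dv}$, and $\|\nabla^2w\|_p\le C\|Aw\|_p$ on the domain of $A$. For $i\le2$ and $1<p\le q<\infty$,
\begin{equation}\label{eq:stokes}
\|\nabla^iS(t)w\|_q\le Ct^{-\frac i2-\frac32(\frac1p-\frac1q)}\|w\|_p .
\end{equation}
By the Gagliardo-Nirenberg inequality, \eqref{eq:stokes} extends to $q=\infty$ when $i\le1$. By duality, $S(t)$ acts on $L^1$, and \eqref{eq:stokes} holds for $i=0$ and $p=1<q\le\infty$.

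Set $H:=F-(u\cdot\nabla)u$, which belongs to $L^1_\loc(L^1\cap L^{5/4})$. As a weak solution of the Stokes system with source $H$, the velocity satisfies Duhamel's formula \cite{So}:
\begin{equation}\label{eq:duh}
u(t)=S(t-s)u(s)+\int_s^tS(t-t')H(t')\dd t'\qquad(0\le s\le t).
\end{equation}

\begin{lem}\label{lem:tartar}
For every $w\in H^1_{0,\dv}$,
\begin{equation}\label{eq:conv}
\int_0^\infty\|S(t)(w\cdot\nabla)w\|_\infty\dd t\le C\|\nabla w\|_2^2 .
\end{equation}
If $p\in(3,\infty]$ and $\theta+(1-\theta)/p=1/3$, then for $0\le s\le t$,
\begin{equation}\label{eq:tartar}
\int_s^t\|u\|_\infty\le C\E_0^{1/2}(t-s)^{1/4}+C\E_0+C\E_0^{1/2}\Big(\int_s^t\M^\theta\|\rho_f\|_p^{1-\theta}\Big)^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
Let $a\in(3/2,2]$ and $\theta+(1-\theta)/a=2/3$. By \eqref{eq:stokes},
\begin{equation}\label{eq:yam}
\int_0^\infty\|S(t)\phi\|_\infty\dd t\le C\int_0^\infty\min\big(t^{-\frac3{2a}}\|\phi\|_a,\,t^{-\frac32}\|\phi\|_1\big)\dd t\le C\|\phi\|_1^\theta\|\phi\|_a^{1-\theta}.
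\end{equation}
For $n\in\mathbb Z$, let $E_n:=\{2^n<|w|\le2^{n+1}\}$, $d_n:=\|\nabla w\|_{L^2(E_n)}$ and $\phi_n:=\one_{E_n}(w\cdot\nabla)w$. Then
\[
\|\phi_n\|_1^{1/3}\|\phi_n\|_2^{2/3}\le C2^n|E_n|^{1/6}d_n .
\]
Sobolev's inequality applied to $\min\{(|w|-2^{n-1})_+,2^{n-1}\}$ gives $2^n|E_n|^{1/6}\le Cd_{n-1}$. Using \eqref{eq:yam} with $a=2$, we bound the left side of \eqref{eq:conv} by $C\sum_nd_{n-1}d_n\le C\|\nabla w\|_2^2$.

For \eqref{eq:tartar}, take the $L^1_tL^\infty_x$ norm in \eqref{eq:duh} and use Fubini's theorem and Lemma \ref{lem:energy}. The free term is handled by \eqref{eq:stokes} and the convection by \eqref{eq:conv}. For the force, \eqref{eq:yam} with $a=2p/(p+1)$ and \eqref{eq:force} give the bound $C\int_s^t(\M^\theta\|\rho_f\|_p^{1-\theta}\D)^{1/2}$. The Cauchy-Schwarz inequality concludes.
\end{proof}

\section{Absorption and decay for arbitrary data}\label{sec:large}

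This section proves Theorem \ref{thm1}.

\subsection{The mean settling time}

Let $I:=\int_0^t\M=\int(t\wedge\tau)f_0\dd z$, which is finite. The equation for $V_3$ gives
\[
g\,(t\wedge\tau)=v_3-V_3(t\wedge\tau)+\int_0^{t\wedge\tau}\big(u_3(s,X(s))-V_3(s)\big)\dd s .
\]
We integrate against $f_0$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:energy},
\[
gI\le2\sqrt{2\M_0\E_0}+\sqrt{I\E_0}\le2\sqrt{2\M_0\E_0}+\frac{gI}2+\frac{\E_0}{2g}.
\]
This proves \eqref{eq:mean}. Since $\M$ is nonincreasing, $t\M(t)\le2\int_{t/2}^t\M\to0$.

\subsection{Decay of the fluid velocity}

Let $y(t):=\|u(t)\|_2$. By \eqref{eq:force}, \eqref{eq:stokes} and \eqref{eq:duh},
\begin{equation}\label{eq:y}
y(t)\le\|S(t)u_0\|_2+C\int_0^t(t-s)^{-3/4}\|H(s)\|_1\dd s,\qquad\|H\|_1\le(\M^{1/2}+y)\D^{1/2}.
\end{equation}
Since $2(v-u)\cdot u\le|v|^2-|v-u|^2$, inequality \eqref{eq:SEI} gives, for almost every $s$ and all $t\ge s$,
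\begin{equation}\label{eq:oneside}
y(t)^2+\int_s^t\D\le y(s)^2+2\E_0(t-s).
\end{equation}

\emph{Convergence to zero.} We have $\|H\|_1\in L^2(\R^+)$. By the Hardy-Littlewood-Sobolev inequality, the integral in \eqref{eq:y} belongs to $L^4(\R^+)$. Also $\|S(t)u_0\|_2\to0$. Hence the mean of $y$ over $(t-\delta,t)$ tends to $0$ for each $\delta>0$. By \eqref{eq:oneside}, $\limsup y\le\sqrt{2\E_0\delta}$, and so $y(t)\to0$.

\emph{Averaged rate.} Assume now that $u_0\in L^1$, so that $\|S(t)u_0\|_2\le C(1+t)^{-3/4}\|u_0\|_{L^1\cap L^2}$. Two applications of the Hardy-Littlewood-Sobolev inequality on $\R^+$ give
\begin{equation}\label{eq:hls}
\begin{aligned}
\|y\|_{L^4}&\le C\|u_0\|_{L^1\cap L^2}+C\E_0^{1/2}(\M_0+\E_0)^{1/2},\\
\|y\|_{L^2}&\le C\|u_0\|_{L^1\cap L^2}+C\E_0^{1/2}\big(\|\M\|_{L^2}^{1/2}+\|y\|_{L^4}\big).
\end{aligned}
\end{equation}
Together with \eqref{eq:mean}, this shows that $\|H\|_1\in L^1(\R^+)$. Integrating \eqref{eq:y} in time gives the first bound in \eqref{eq:avg}. The second one holds because convolution with $t^{-3/4}$ maps $L^1$ into weak $L^{4/3}$.

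\emph{Pointwise rate.} Let $\mu:=\sup_{[t/2,t]}(\M+y^2)$ and $\eta:=\int_{t/2}^\infty\D$. Both tend to $0$ as $t\to\infty$, and we may assume $\mu>0$. Fix $\eps\in(0,1)$, and take $t\ge4$ so large that $\delta:=\eps\mu\le1$. By \eqref{eq:oneside}, $y(t)$ is at most $\sqrt{2\E_0\delta}$ plus the mean of $y$ over $(t-\delta,t)$. Averaging \eqref{eq:y} over this interval, we get
\[
y(t)\le C\sqrt{\eps\mu}+Ct^{-3/4}+C\sqrt\mu\int_{t/2}^t(\delta+t-s)^{-3/4}\D(s)^{1/2}\dd s .
\]
For $d\ge\delta$, \eqref{eq:oneside} bounds the integral of $\D$ over $(\max(t/2,t-d),t)$ by $\min(\eta,Cd/\eps)$. A dyadic decomposition in $t-s$ thus bounds the last integral by
\[
C\sum_{d\in2^{\mathbb N}\delta}d^{-1/4}\min(\eta,d/\eps)^{1/2}\le C(\eta/\eps)^{1/4}.
\]
Choosing $\eps$ small and then $t$ large, we obtain $y(t)^2\le Ct^{-3/2}+\mu/4$. Since $t\M(t)\to0$, the locally bounded function $\Phi(t):=ty(t)^2$ satisfies
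\[
\Phi(t)\le o(1)+\tfrac12\sup_{[t/2,t]}\Phi .
\]
It is therefore bounded, and $\limsup\Phi\le\frac12\limsup\Phi$. So $\Phi\to0$, and Theorem \ref{thm1} is proved.\qed

\section{Preliminaries for the bootstrap procedure}\label{sec:prep}

In this section and the next, we assume that $N_5(f_0)<\infty$. Since $\jv v^2f_0\in L^1$, this implies $\jv v^4f_0\in L^r$ for all $r\ge3$.

\subsection{Local in time estimates}

\begin{lem}\label{lem:local}
We have $L(t)<\infty$ for all $t$, and $\rho_f,\,m_1f\in L^\infty_\loc(\R^+;L^1\cap L^\infty)$.
\end{lem}
\begin{proof}
We work on a fixed interval $(0,T)$, on which the constants may depend. We first claim that, for $2\le p<\infty$,
\begin{equation}\label{eq:claim}
u\in L^1L^{3p}\quad\Longrightarrow\quad\rho_f\in L^\infty L^p .
\end{equation}
Let $\alpha:=3p-3$, $a_n(t):=\int(U\wedge n)^\alpha f_0\dd z$ and $\rho_n:=\rho[f_0\one_{U(t)<n}](t)$. On $\{\tau>t\}$ we have $|V-G_t|\le|v|+U$. The particles with $U\le\jv v$ contribute to $\rho_n$ a function bounded in $L^1\cap L^\infty$, by \eqref{eq:rough} with $\sigma=4$. The others have $|V-G_t|\le2U$, so \eqref{eq:interp} applies to them. Hence $\|\rho_n\|_p^p\le C(1+a_n)$. By H\"older's inequality,
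\[
a_n'=\alpha\int_{U<n,\ \tau>t}U^{\alpha-1}|u(t,X)|f_0\dd z\le\alpha\,a_n^{1-1/\alpha}\|\rho_n\|_p^{1/\alpha}\|u\|_{3p}\le C(1+a_n)\|u\|_{3p}.
\]
Gr\"onwall's lemma bounds $a_n$ uniformly in $n$, and \eqref{eq:claim} follows by monotone convergence.

Since $u\in L^2L^6$, we get $\rho_f\in L^\infty L^2$, and then $F\in L^2L^{4/3}$ by \eqref{eq:force}. In \eqref{eq:duh}, the free and convective terms lie in $L^1L^\infty$, by \eqref{eq:stokes} and \eqref{eq:conv}. The force term lies in $L^1L^{21/2}$, since the corresponding kernel in \eqref{eq:stokes} is $t^{-55/56}$. As $u\in L^\infty L^2$, we deduce $u\in L^1L^{21/2}$. So $\rho_f\in L^\infty L^{7/2}$ by \eqref{eq:claim}, and $L(T)<\infty$ by \eqref{eq:tartar}. The remaining bounds follow from \eqref{eq:shift} and \eqref{eq:rough} with $\sigma=4$.
\end{proof}

\subsection{Eventual regularity of the fluid}

We use the classical theory of strong solutions \cite[Chapter V]{So}. For data in $H^1_{0,\dv}$ and a force in $L^2_\loc L^2$, there is a local solution in $C(H^1)\cap L^2H^2$. It continues as long as its $H^1$ norm stays bounded. It coincides with any weak solution which has the same data and force and satisfies the energy inequality from the initial time.

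\begin{propo}\label{prop:reg}
Let $r\in(3,4)$ and $R\ge\E_0+\M_0+1/g$. There are $\eps_1,T_1>0$, depending only on $(r,R)$, with the following property. If $t_0\ge0$, $T:=t_0+T_1<t^\star\le\infty$ and
\[
\|\rho_f+m_1f\|_{L^2(t_0,t^\star;L^r)}\le\eps_1,
\]
then
\begin{equation}\label{eq:lip}
\sup_{(T,t^\star)}\big(\|u\|_\infty+\|\nabla u\|_2\big)\le1,\qquad\|\nabla u\|_{L^2(T,t^\star;L^\infty)}\le\frac14 .
\end{equation}
\end{propo}
\begin{proof}
Unless stated otherwise, the constants depend only on $(r,R)$. Let $\eta\in(0,1)$ be small, and set $n:=\rho_f+m_1f$, so that $|F|\le n(1+|u|)$. Since $\|n\|_1^2\le C\M$, \eqref{eq:mean} bounds $n$ in $L^2(\R^+;L^1)$. By interpolation we can choose $\eps_1$ so that
\[
\|n\|_{L^2(t_0,t^\star;L^p)}\le\eta\qquad(2\le p\le r).
\]
We take $T_1:=2+2R\eta^{-2}$.

\emph{The $H^1$ bound.} As $\int_0^\infty\D\le R$, there is $s_0\in(t_0,T-2)$ from which \eqref{eq:SEI} holds and such that $u(s_0)\in H^1_{0,\dv}$ and $\|\nabla u(s_0)\|_2\le\eta$. By Lemma \ref{lem:local}, $F\in L^\infty_\loc L^2$. So $u$ is a strong solution after $s_0$, for as long as $\|\nabla u\|_2$ stays bounded. Test the equation with $Au$, and use
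\[
\|(u\cdot\nabla)u\|_2^2\le\|u\|_3^2\|\nabla u\|_6^2\le C\|\nabla u\|_2\|Au\|_2^2 .
\]
This gives
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla u\|_2^2+\|Au\|_2^2\le C\|n\|_2^2+C\|n\|_3^2\|\nabla u\|_2^2+C\|\nabla u\|_2\|Au\|_2^2 .
\]
For $\eta$ small, a continuity argument yields
\begin{equation}\label{eq:H1}
\sup_{(s_0,t^\star)}\|\nabla u\|_2+\|Au\|_{L^2(s_0,t^\star;L^2)}\le C\eta .
\end{equation}

\emph{The $L^\infty$ bound.} Choose $s_1\in(s_0,s_0+1)$ with $\|Au(s_1)\|_2\le C\eta$. By Agmon's inequality, $\|S(t)u(s_1)\|_\infty\le C\eta$ for all $t\geq0$. On each bounded subinterval of $[s_1,t^\star)$, \eqref{eq:duh} gives
\[
\|u(t)\|_\infty\le C'+C'\int_{s_1}^t(t-s)^{-3/4}(1+\|u(s)\|_\infty)\dd s,
\]
where $C'$ depends on the solution and on the interval. By the singular Gr\"onwall lemma, $Y:=\sup_{[s_1,t']}\|u\|_\infty$ is finite for each $t'<t^\star$.

Now let $t\in[s_1,t']$ and apply \eqref{eq:duh} from $s:=\max(s_1,t-1)$. The free term is at most $C\eta$ in $L^\infty$; when $s=t-1$, this follows from $\|u(s)\|_6\le C\eta$. Therefore
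\[
\|u(t)\|_\infty\le C\eta+C(1+Y)\int_s^t(t-\zeta)^{-\frac3{2r}}\|n(\zeta)\|_r\dd\zeta+CY\int_s^t(t-\zeta)^{-\frac34}\|\nabla u(\zeta)\|_2\dd\zeta .
\]
Since $r>3$, the first kernel is locally square integrable. Hence $Y\le C\eta(1+Y)$, and $Y\le C\eta$ for $\eta$ small.

\emph{The Lipschitz bound.} The Gagliardo-Nirenberg inequality and \eqref{eq:stokes} give
\[
\|\nabla S(1)w\|_\infty\le C\|\nabla S(1)w\|_6^{1/2}\|\nabla^2S(1)w\|_6^{1/2}\le C\|Aw\|_2 .
\]
So, for almost every $t\in(T,t^\star)$,
\[
\|\nabla u(t)\|_\infty\le C\|Au(t-1)\|_2+C\int_{t-1}^t(t-s)^{-\frac12-\frac3{2r}}\|H(s)\|_r\dd s .
\]
Moreover
\[
\|H\|_r\le C\|n\|_r+\|u\|_{6r/(6-r)}\|\nabla u\|_6\le C\|n\|_r+C\|Au\|_2,
\]
because $u$ is bounded in $L^6\cap L^\infty$. The kernel is integrable, so Young's inequality and \eqref{eq:H1} give $\|\nabla u\|_{L^2(T,t^\star;L^\infty)}\le C\eta$. It remains to fix $\eta$ small enough.
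\end{proof}

\subsection{A change of variable in space}

\begin{lem}\label{lem:jac}
Assume that \eqref{eq:lip} holds for some $T<t^\star$. Then, for all $t<t^\star$, $\phi\ge0$, $p\in[1,\infty]$ and $\sigma>3-3/p$,
\begin{equation}\label{eq:good}
\|\rho[\phi](t)\|_p\le C_{p,\sigma}\,e^{3T}(1+L(T))^\sigma\,\|\jv v^\sigma\phi\one_{\tau>t}\|_p .
\end{equation}
\end{lem}
\begin{proof}
For $t\le T$ this follows from \eqref{eq:rough}. Let $t>T$. On $(T,t^\star)$ the extended field $u$ is Lipschitz in $x$ and divergence free, so the characteristics are unique there. Let $\Phi_{t,v}(x)$ be the position at time $t$ of the characteristic issued from $(x,v)$ at time $T$. We claim that
\begin{equation}\label{eq:push}
(\Phi_{t,v})_\#\dd x\le3\dd x\quad\text{on }\R^3 .
\end{equation}
Mollification in $x$ preserves the bounds on $\|u\|_\infty$ and $\|\nabla u\|_\infty$, and the flows converge uniformly. So we may assume that $u$ is smooth in $x$.

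The matrix $J:=\nabla_x\Phi_{t,v}$ solves $\ddot J+\dot J=BJ$, with $J(T)=\mathrm{Id}$ and $\dot J(T)=0$. Here $B$ is the gradient of $u$ along the curve, and $\tr B=0$. While $J$ is invertible, $Q:=\dot JJ^{-1}$ solves
\[
\dot Q+Q=B-Q^2,\qquad Q(T)=0 .
\]
In operator norm, $|Q(t)|\le\int_T^te^{s-t}(|B|+|Q|^2)\dd s$. The contribution of $B$ is at most $1/(4\sqrt2)$. By continuity, $|Q|<1/2$ and $J$ stays invertible. Young's inequality then gives $\|Q\|_{L^2}\le\frac14+\frac12\|Q\|_{L^2}$ on $(T,t)$, that is $\|Q\|_{L^2}\le\frac12$. Taking the trace eliminates $B$, and so
\[
|\log\det J(t)|=\Big|\int_T^t\tr Q\Big|\le\int_T^t|\tr Q^2|\le\frac34 .
\]
Thus $\det J\ge1/3$. The map $\Phi_{t,v}$ is at bounded distance from the identity. It is therefore a proper local diffeomorphism of $\R^3$, hence a diffeomorphism, and \eqref{eq:push} follows.

Let $\varphi:=Z(T)_\#(\phi\one_{\tau>t})$. Then $\rho[\phi](t)=\int(\Phi_{t,v})_\#\varphi(\cdot,v)\dd v$. By \eqref{eq:push} and the Minkowski and H\"older inequalities,
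\[
\|\rho[\phi](t)\|_p\le3\int\|\varphi(\cdot,v)\|_p\dd v\le C\|\jv{v-G_T}^\sigma\varphi\|_p\le Ce^{3T}\|\jv{V(T)-G_T}^\sigma\phi\one_{\tau>t}\|_p .
\]
We conclude by \eqref{eq:shift}.
\end{proof}

\section{The bootstrap argument}\label{sec:boot}

We now prove Theorem \ref{thm2}. We show that (i)--(iii) follow from
\begin{equation}\label{eq:crit}
\rho_f\in L^2(\R^+;L^r)\quad\text{for some }r\in(3,4),
\end{equation}
and that each of (A), (B) and (C) implies \eqref{eq:crit}.

\subsection{Absorption and decay of the moments}

\begin{lem}\label{lem:abs}
Let $r\in(3,4)$ and $R\ge\E_0+\M_0+1/g$, and assume $\|\rho_f\|_{L^2(0,t^\star;L^r)}\le K$. There are $\Lambda$ and $C$, depending only on $(r,R,K)$, such that for $t<t^\star$,
\begin{gather}
L(t)<\Lambda(1+t)^{1/4},\qquad\lambda(t)\le C,\qquad\mathcal O_t^-\subset\{\tau>t\}\subset\mathcal O_t^+\subset\{1+t\le C\omega\},\label{eq:abs}\\
\|m_1f(t)\|_r\le C(1+g)\|\rho_f(t)\|_r+Ce^{-t}\|\jv v^4f_0\|_r .\label{eq:m1}
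\end{gather}
\end{lem}
\begin{proof}
We use $\M^\theta\|\rho_f\|_r^{1-\theta}\le\M+\|\rho_f\|_r$ in \eqref{eq:tartar}. By \eqref{eq:mean}, this gives $L(t)-L(s)\le C(1+t-s)^{1/4}$ for $s\le t<t^\star$. The bound on $L$ follows, and so does the bound on $\lambda$, by summing over unit intervals. The inclusions follow from \eqref{eq:shift} and from $h_t\le\omega-(t-1)/R$.

By \eqref{eq:shift}, $|V(t)|\le C(1+g)+e^{-t}|v|\one_{|v|>e^t}$. If $|v|>e^t$, then $\jv{V(t)-G_t}\le Ce^{-t}|v|$. So \eqref{eq:rough} with $\sigma=3$ gives
\[
\big\|\rho[e^{-t}|v|\one_{|v|>e^t}f_0](t)\big\|_r\le Ce^{3t}e^{-4t}\||v|^4f_0\|_r ,
\]
which proves \eqref{eq:m1}.
\end{proof}

\begin{propo}\label{prop:crit}
Condition \eqref{eq:crit} implies {\rm(i)} and {\rm(ii)}.
\end{propo}
\begin{proof}
Lemma \ref{lem:abs} applies with $t^\star=\infty$. It gives \eqref{eq:law}, and also $m_1f\in L^2(\R^+;L^r)$. Hence Proposition \ref{prop:reg} applies for $t_0$ large, and gives (i). Since $|V(t)|\le C\jv v$, we have $m_\ell f\le C\rho[\jv v^\ell f_0]$. Then \eqref{eq:mom} follows from \eqref{eq:good} and \eqref{eq:abs}.
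\end{proof}

\subsection{Decay of the fluid velocity}\label{sec:fluid}

\begin{propo}
Condition \eqref{eq:crit} implies {\rm(iii)}.
\end{propo}
\begin{proof}
Let $\nu:=\frac14+\frac\beta2$ and $y(t):=\|u(t)\|_2$. By Theorem \ref{thm1} and \eqref{eq:hls}, $y(t)=O(t^{-1/2})$ and $y\in L^2(\R^+)$.

\emph{Estimates on the force.} By \eqref{eq:abs}, $\tau\le C\omega$. Then \eqref{eq:char} gives $X_3\le C\omega$ on $[0,\tau]$, and
\[
\int_0^\tau(|V|+|u(t,X)|)\dd t\le|v|+g\tau+2L(\tau)\le C\omega .
\]
Therefore
\begin{equation}\label{eq:xF}
\int_0^\infty\!\!\int x_3^{\beta-1}|F|\dd x\dd t\le C\int\omega^\beta f_0\dd z<\infty .
\end{equation}
For $t>T$, (i) and \eqref{eq:shift} give $\|F(t)\|_1\le C\M(t)+Ce^{-t}\le Ct^{-\beta}$.

\emph{The rate.} Let $\|\phi\|_2\le1$ and $\psi_t:=S(t)\phi$. By \eqref{eq:stokes} and the Dirichlet condition,
\[
\|\nabla\psi_t\|_\infty\le Ct^{-5/4},\qquad|\psi_t(x)|\le Ct^{-3/4}\min(1,x_3t^{-1/2})\le Cx_3^{\beta-1}t^{-\nu}.
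\]
For $t>2T$, \eqref{eq:duh} reads
\begin{equation}\label{eq:dual}
\int u(t)\cdot\phi=\int u_0\cdot\psi_t+\int_0^{t/2}\!\!\int\big(F\cdot\psi_{t-s}+u\otimes u:\nabla\psi_{t-s}\big)\dd x\dd s+\mathcal R(t),
\end{equation}
where $\mathcal R$ is the contribution of $s\in(t/2,t)$. The first two terms are $O(t^{-\nu})$, by \eqref{eq:xF} and $y\in L^2$. Let $\bar y:=\sup_{[t/2,t]}y$. In $\mathcal R$ we estimate the convective term either before or after integrating by parts, and we recall that $\|\nabla u\|_2$ is bounded. This gives
\[
|\mathcal R(t)|\le Ct^{\frac14-\beta}+C\int_0^\infty\min\big(s^{-3/4}\bar y,\,s^{-5/4}\bar y^2\big)\dd s\le Ct^{\frac14-\beta}+C\bar y^{3/2}.
\]
As $\beta\ge1$, we obtain $y(t)\le Ct^{-\nu}+C\bar y^{3/2}$. Starting from $y=O(t^{-1/2})$, three iterations yield \eqref{eq:rate}.

\emph{The profile.} Let $\beta=2$. Then $\mathcal R(t)=O(t^{-7/4})$. We have $\|\nabla^2\psi_t\|_6\le Ct^{-3/2}$ and $\|\partial_t\nabla\psi_t\|_\infty\le Ct^{-9/4}$. By Morrey's inequality, for $s\le t/2$,
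\[
t^{5/4}|\nabla\psi_{t-s}(x)-\nabla\psi_t(0)|\le C\min\big(1,\,|x|^{1/2}t^{-1/4}+s/t\big).
\]
The same bound holds for $t^{5/4}|x_3^{-1}\psi_{t-s}(x)-\partial_3\psi_t(0)|$. Since $\psi_t$ is solenoidal and vanishes on the wall, the only entries of $\nabla\psi_t(0)$ that can be nonzero are $\partial_3(\psi_t)_i(0)=\int\Theta_i(t)\cdot\phi$, for $i=1,2$. The functions $x_3u_0$, $x_3F$ and $|u|^2$ are integrable. Dominated convergence in \eqref{eq:dual} thus gives
\[
\int u(t)\cdot\phi=\sum_{i=1,2}b_i\int\Theta_i(t)\cdot\phi+o(t^{-5/4}),
\]
uniformly in $\phi$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm2}}

It remains to check \eqref{eq:crit} in each case.

\medskip
\textbf{Case (A).} The constants depend only on $(r,k,R)$. For $0<\eps\le\delta\le1$, set
\[
t^\star:=\sup\big\{t>0:\ (1+g)\|\rho_f\|_{L^2(0,t;L^r)}\le\delta\big\}.
\]
By Lemma \ref{lem:local}, $t^\star>0$, and equality holds at $t^\star$ if this time is finite. Lemma \ref{lem:abs} applies with $K=1$ and gives $\|\rho_f+m_1f\|_{L^2(0,t^\star;L^r)}\le C\delta$. We fix $\delta$ so that $C\delta\le\eps_1$.

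If $t^\star>T_1$, Proposition \ref{prop:reg} with $t_0=0$ allows us to use \eqref{eq:good} with $T=T_1$. If $t^\star\le T_1$, we use \eqref{eq:rough} instead. In both cases \eqref{eq:abs} gives, for $t<t^\star$,
\[
\|\rho_f(t)\|_r\le C\|\jv v^4f_0\one_{\tau>t}\|_r\le\frac{C\eps}{(1+g)(1+t)^k}.
\]
Since $k>1/2$, we get $(1+g)\|\rho_f\|_{L^2(0,t^\star;L^r)}\le C\eps\le\delta/2$ for $\eps$ small. Hence $t^\star=\infty$, and \eqref{eq:crit} holds.

\medskip
\textbf{Case (B).} We show that (A) holds after a short time. The energy $\E_0$ grows with $g$, so we avoid Lemma \ref{lem:energy}. Let $g\ge1$, $K\ge1$ and $0<t_1\le1/K$. The constants $C$ depend only on the data, and $C_K$ on the data and on $K$. Set
\[
t^\star:=\sup\{t\le t_1:L(t)\le K\},
\]
and let $t\le t^\star$. By \eqref{eq:char}, $|X_3(t)-h_t|\le tL(t)\le1$. Also $h_t\le x_3+|v|-gt^2/3$. So on $\{\tau>t\}$,
\[
gt^2\le3\omega,\qquad\jv{V-G_t}\le(1+U)\omega,\qquad|V|\le|v|+gt+U\le C\chi(t)(1+U)\omega^2 ,
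\]
where $\chi(t):=1+gt(1+gt^2)^{-2}$. Note that $\int_0^1\chi\le3/2$ and $U\le K$. By \eqref{eq:rough},
\begin{equation}\label{eq:B1}
\|m_1f(t)\|_2\le C\chi(t)\|(1+U)^3\omega^4f_0\|_2,\qquad\|\rho_f(t)\|_\infty+\|\rho[\omega^8f_0^2](t)\|_2\le C_K .
\end{equation}
Since $F\cdot u\le|u|\,m_1f$, inequality \eqref{eq:SEI} gives
\begin{equation}\label{eq:B2}
\sup_{[0,t^\star]}\|u\|_2^2+\int_0^{t^\star}\|\nabla u\|_2^2\le C\Big(1+\int_0^{t^\star}\|m_1f\|_2\Big)^2\le C_K .
\end{equation}
It follows that
\[
\int U(t)\,\omega^8f_0^2\dd z\le\int_0^t\|u\|_2\|\rho[\omega^8f_0^2]\|_2\le C_Kt_1 .
\]
As $(1+U)^6\le1+C_KU$, we can go back to \eqref{eq:B1} and obtain
\[
\int_0^{t^\star}\big(\|m_1f\|_2+\|F\|_2\big)\le C+C_K\sqrt{t_1}.
\]
Then \eqref{eq:duh}, \eqref{eq:stokes}, \eqref{eq:conv} and the first inequality in \eqref{eq:B2} yield
\[
L(t^\star)\le C\Big(\|u_0\|_2+\int_0^{t^\star}\|\nabla u\|_2^2+\int_0^{t^\star}\|F\|_2\Big)\le C_0\big(1+C_K\sqrt{t_1}\big)^2,
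\]
where $C_0\ge1$ depends only on the data. We choose $K=5C_0$, and then $t_1$ with $C_K\sqrt{t_1}\le1$. Then $L(t^\star)<K$, so $t^\star=t_1$ by continuity of $L$. From now on $K$ and $t_1$ are fixed; they do not depend on $g$ or on the solution.

Pick $s\in(t_1/2,t_1)$ from which \eqref{eq:SEI} holds. Then $(u,f)(s+\cdot)$ is a weak solution. On $\{\tau>s\}$ we have $g\le12t_1^{-2}\omega$, hence $1+X_3(s)+|V(s)|\le C\omega$. So the mass and the total energy of $(u(s),f(s))$ are bounded independently of $g$, and $N_5(f(s))<\infty$. Moreover
\[
(1+g)\|\jv v^4\omega f(s)\|_{7/2}\le C\big\|\omega^6f_0\one_{\omega\ge gt_1^2/12}\big\|_{7/2}\longrightarrow0\qquad(g\to\infty).
\]
For $g$ large, the shifted solution thus satisfies (A) with $r=7/2$ and $k=1$, hence \eqref{eq:crit}. By Lemma \ref{lem:local}, so does $(u,f)$.

\medskip
\textbf{Case (C).} By Theorem \ref{thm1} and $\gamma\le2$, we have $\M^{1/3}\|\rho_f\|_\infty^{2/3}=o(t)$. Then \eqref{eq:tartar} with $p=\infty$ gives $L(t)=o(t)$. By \eqref{eq:shift}, $\{\tau>t\}\subset\{\omega\ge gt/2\}$ for $t$ large, and so $\M(t)=O(t^{-m})$. Therefore
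\[
\|\rho_f(t)\|_r\le\M^{1/r}\|\rho_f\|_\infty^{1-1/r}=O\big(t^{\gamma-(m+\gamma)/r}\big).
\]
At $r=3$ the exponent is $(2\gamma-m)/3<-1/2$. It remains below $-1/2$ for $r$ slightly larger than $3$. With Lemma \ref{lem:local}, this gives \eqref{eq:crit}, and Theorem \ref{thm2} is proved.\qed

\subsection{Optimality of the rates}\label{sec:opt}

We justify Remark \ref{rem:opt}. The number $g$ is fixed, and all the data below satisfy (A) with $r=7/2$ and $k=1$.

\emph{The mass.} Let $\delta(t)$ be any positive function tending to $0$. Choose large times $t_n\to\infty$ such that $\sum_n\delta(t_n)$ is small. Take $u_0=0$ and $f_0=\sum_nt_n^{-1}\delta(t_n)\one_{Q_n}$, where $Q_n$ is the unit cube of phase space centred at $x=(0,0,2gt_n)$, $v=0$. For $n$ large, $Q_n\subset\mathcal O^-_{t_n}$. So \eqref{eq:law} gives $\M(t_n)\ge\delta(t_n)/t_n$.

\emph{The density.} Let $\kappa>5/2$. Take $u_0=0$, and let $f_0$ be a small multiple of $(1+x_3)^{-\kappa}$ on the set $\{|(x_1,x_2)|\le(1+x_3)^{1/4},\ |v|\le1\}$, and zero elsewhere. For $t$ large, the particles with $2gt\le x_3\le2gt+t^{1/4}$ have mass at least $ct^{3/4-\kappa}$. By \eqref{eq:char} and \eqref{eq:abs}, at time $t$ they have not been absorbed and lie in a ball of radius $Ct^{1/4}$. Hence $\|\rho_f(t)\|_\infty\ge ct^{-\kappa}$.

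\emph{The fluid.} By scaling, $\|b_1\Theta_1(t)+b_2\Theta_2(t)\|_2=c(b)\,t^{-5/4}$, where $b:=(b_1,b_2,0)$. To see that $c(b)>0$ when $b\ne0$, let $\phi:=\operatorname{curl}(\frac12\xi\,x_3^2\,b\times e_3)$, where $\xi$ is a smooth cutoff equal to $1$ near the origin. Then $\phi$ lies in the domain of $A$ in $L^4_{\dv}$, and $\partial_3\phi(0)=b$. As $t\to0$, $S(t)\phi\to\phi$ in $W^{2,4}\subset C^1$. So $\sum_ib_i\int\Theta_i(t)\cdot\phi\to|b|^2$, and $c(b)>0$.

Finally, take $u_0=\delta(\partial_3\zeta,0,-\partial_1\zeta)$ with $\zeta\in C_c^\infty(\R^3_+)$ and $\int\zeta\ne0$. Take $f_0=\delta^2\bar f$, where $\bar f\ge0$ is bounded with compact support. For $\delta$ small, (A) holds with a fixed $R$, so the constants in \eqref{eq:abs} and \eqref{eq:xF} are uniform in $\delta$. By \eqref{eq:mean}, \eqref{eq:hls} and \eqref{eq:xF}, $b_1=-\delta\int\zeta+O(\delta^2)\ne0$. Thus $t^{5/4}\|u(t)\|_2$ has a positive limit.

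\appendix
\section{Appendix: DiPerna-Lions theory and the absorbing wall}

We prove Proposition \ref{prop:lag}, using two results of \cite{DL} (see also \cite{Am}). Let $\mathbf b\in L^1_\loc(\R^+;W^{1,1}_\loc(\R^6))$ have divergence $-3$.
\begin{itemize}
\item If $w$ is a locally bounded solution of $\partial_tw+\dv(\mathbf bw)=0$ in an open set, then so is $|w|$.
\item If $\mathbf b/(1+|z|)\in L^1_\loc(\R^+;L^1+L^\infty)$, then $\mathbf b$ has an almost everywhere defined flow $Z$, with $Z(t)_\#\dd z\le e^{3t}\dd z$.
\end{itemize}
Both apply to $\mathbf b:=(v,u+G-v)$. Indeed, $u\in L^2_\loc(\R^+;H^1(\R^3))$, and
\[
\int\frac{|u(t,x)|}{1+|v|}\one_{1+|v|\le|u(t,x)|}\dd z\le C\|u(t)\|_3^3\in L^1_\loc(\R^+).
\]

Consider a curve starting above the wall, and a maximal interval $(s,s')$ on which $X_3<0$. Then $V_3(s)\le0$, and $\dot V_3=-V_3-g$ on $(s,s')$. Hence $V_3<0$ there and $s'=\infty$. So $\{X_3<0\}=(\tau,\infty)$, and the whole-space solution $\bar f(t):=Z(t)_\#f_0$ vanishes on $\{x_3<0,\ v_3>0\}$. The hyperplane $\{x_3=0\}$ is negligible, so $\bar f(t)\one_{x_3>0}=Z(t)_\#(f_0\one_{\tau>t})$.

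It remains to show that $w:=(f-\bar f)\one_{x_3>0}$, extended by zero to $t<0$, vanishes. By Definition \ref{def:weak} and the support property of $\bar f$, it solves the continuity equation in $\R\times(\R^6\setminus\Gamma)$. So does $|w|$.

Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The cutoff $\xi:=1-\vartheta(x_3/\eps)\vartheta(v_3/\eta)$ vanishes near $\Gamma$. Hence
\[
\partial_t(\xi|w|)+\dv(\mathbf b\,\xi|w|)=|w|\,\mathbf b\cdot\nabla\xi\le C|w|\one_{0<x_3<2\eps}\Big(\frac\eta\eps\one_{0<v_3<2\eta}+\frac{|\mathbf b|}\eta\Big).
\]
On a compact set, the integral of the right side is at most $C\eta^2+o(1)$ as $\eps\to0$. Letting $\eps\to0$ and then $\eta\to0$, we get $\partial_t|w|+\dv(\mathbf b|w|)\le0$ in the whole space. We test this inequality with $\vartheta(|z|/n)$ and let $n\to\infty$. The error term tends to zero, by the growth condition on $\mathbf b$ and because $w\in L^\infty_\loc(L^1\cap L^\infty)$. Thus $w=0$. This identifies $f(t)$ for almost every $t$, and we use the resulting formula as the representative of $f$ for all $t$.\qed

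\end{document}
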